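\documentclass[aps,twocolumn,prl]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{From an action-dependent volume Lagrangian to non-conservative gravity with constant $G$: accelerating universes without dark energy and without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the non-conservative gravity of Lazo, Paiva, Amaral and Frederico, an action-dependent Lagrangian accelerates a homogeneous universe, at the price of a background four-vector and of a Newton constant that varies at the Hubble rate. We remove the vector, the variation of $G$ and the homogeneity. We apply the Herglotz principle only to the action of the volume expansion, with linear or nonlinear dependence on it. The field equations are covariant, conserve matter, have no new local degree of freedom, and contain the accelerating dust universe of the original theory. If space is closed and admits no metric of positive scalar curvature, we prove that every expanding solution with negative volume action approaches a de Sitter expansion rate exponentially, for as long as it exists. No symmetry or smallness is assumed, and the matter need only obey the weak and strong energy conditions. The growth exponent $4/3$ that limits the action dependence cannot be raised. In vacuum or with a massless scalar field, we also prove local existence and uniqueness, and future completeness for an open set of inhomogeneous data.
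\end{abstract}

\maketitle

Hamilton's principle builds the action from the Lagrangian, and gives the action no influence on the motion in return. Herglotz lifted this restriction \cite{Herg}. In his problem one extremizes $S(t_b)$ over paths $x(t)$ with fixed ends, where
\begin{equation}\label{H}
\dot S=L(t,x,\dot x,S)
\end{equation}
and $S(t_a)$ is given. The extremals obey
\begin{equation}\label{HEL}
\frac{d}{dt}\Big(\sigma\frac{\partial L}{\partial\dot x}\Big)=\sigma\frac{\partial L}{\partial x},\qquad
\dot\sigma=-\sigma\frac{\partial L}{\partial S}.
\end{equation}
Every term placed in \eqref{H} is thus weighted by the factor $\sigma$, and a term linear in $S$ produces friction.

After the non-covariant extension to fields in \cite{GGB}, Lazo, Paiva, Amaral and Frederico \cite{Lazo} replaced \eqref{H} by $\nabla_\mu s^\mu=\mathcal L$ and proposed the gravitational Lagrangian $R-\lambda_\mu s^\mu$, with a constant four-vector $\lambda_\mu$. They found that Bianchi I universes accelerate when $\lambda_0<0$, and expected the effect to persist in more realistic models. Conservation of matter, however, required $\dot G/G=-2\lambda_0\sim10^{-10}\,{\rm yr}^{-1}$. Lunar laser ranging gives $(7.1\pm7.6)\times10^{-14}\,{\rm yr}^{-1}$ \cite{LLR}.

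The model was later related to bulk viscosity and perturbed linearly \cite{Fabris}. Tensorial equations, still with a prescribed $\lambda_\mu$, were obtained in \cite{PLZ,Gaset} and extended to $f(R,T)$ gravity \cite{Wazny}, and general relativity itself has been written in Herglotz form \cite{Bell}. Most recently, Pereira \cite{Pereira} varied the weight and assigned different Herglotz laws to different terms of the action. This removes the background and yields known scalar-tensor theories. As far as we know, acceleration has been established in this literature only for homogeneous models.

In what follows we borrow from \cite{Pereira} the idea of weighting only part of the action. The part we choose describes a single global variable, the volume of space. This gives a different theory from that of \cite{Lazo}, with the same isotropic dust solution, in which the acceleration can be proved without symmetry.

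We use the signature $(-+++)$ and set $c=8\pi G=1$. Let space-time be foliated by spacelike copies of a closed connected three-manifold $\Sigma$, labelled by $t$. The leaves have future unit normal $n^\mu$, metric $h_{\mu\nu}$, lapse $N$, connection $D$ and scalar curvature $\bar R$. Their second fundamental form is $A_{ij}+\frac13Kh_{ij}$, with $K=\nabla_\mu n^\mu$. We write $\av{\cdot}$ for the volume average over a leaf, and define
\begin{equation}
V=\int_\Sigma\sqrt h\,d^3x,\qquad W=\av{N}V,\qquad\theta=\dot V/W .
\end{equation}
Up to a divergence, $R=\bar R+|A|^2-\frac23K^2$. The homogeneous part of the last term is $-\frac23\theta^2$, and we let its action $S$ obey the Herglotz equation
\begin{equation}\label{S}
\dot S=-W\Big[\frac23\theta^2+U(z)\Big],\qquad z=-\frac SV ,
\end{equation}
where $U$ is a given function. Equivalently, $S$ is the flux through a leaf of a current satisfying
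\begin{equation}\label{cur}
\nabla_\mu s^\mu=-\frac23\theta^2-U(n_\mu s^\mu),
\end{equation}
with $n_\mu s^\mu=z$ uniform on the leaf. Indeed, the tangential part of the current enters \eqref{cur} only through $N^{-1}D_i(Ns^i)$, and \eqref{S} is the condition for solving for it.

The total action is
\begin{equation}\label{I}
\begin{split}
I={}&\int\Big(R+2\mathcal L_m+\frac23\theta^2\Big)\sqrt{-g}\,d^4x\\
&+\sigma_b\,[S(t_b)-S(t_a)],
\end{split}
\end{equation}
where $\mathcal L_m$ describes minimally coupled matter, $S(t_a)$ is fixed and $\sigma_b>0$ is a constant. For $\sigma_b=1$ the total Lagrangian is $R+2\mathcal L_m-U$. The linear case $U=\lambda z$ then has the form proposed in \cite{Lazo}, with $\lambda_\mu=\lambda n_\mu$. Other values of $\sigma_b$ correspond to prescribing $S(t_b)$ by a Lagrange multiplier. The foliation is varied along with the fields, and $I$ does not depend on the labelling of the leaves. Hence the principle is generally covariant and has no background structure. If $U(0)=0$ it has no cosmological term.

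To derive the field equations, take variations supported in $t_a<t<t_b$. A variation of the foliation can be undone by a diffeomorphism, so it suffices to vary the metric and the matter. Define $\sigma>0$ by $\dot\sigma=-(W/V)U'\sigma$ and $\sigma(t_b)=\sigma_b$. The variation of \eqref{S} is then
\begin{equation}
\frac{d}{dt}(\sigma\,\delta S)=-\sigma\,\delta\Big[\frac{2\dot V^2}{3W}+WU\Big]_{S\ {\rm fixed}} .
\end{equation}
Put $\beta=\frac23(1-\sigma)$. The terms of \eqref{I} other than $R+2\mathcal L_m$ contribute to $\delta I$ the amount
\begin{equation}\label{dI}
\int\Big[2\beta\theta\,\delta\dot V-(\beta\theta^2+\sigma U)\,\delta W+\frac WV\sigma zU'\,\delta V\Big]dt .
\end{equation}
From now on we label the leaves by mean proper time, so that $\av N=1$ and
\begin{equation}\label{ode}
\dot V=\theta V,\quad\dot\sigma=-U'\sigma,\quad\dot z=\frac23\theta^2+U-\theta z .
\end{equation}
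After an integration by parts, \eqref{dI} becomes $2\int(w\,\delta V-\varepsilon\,\delta W)\,dt$, where
\begin{equation}\label{ew}
\varepsilon=\frac12(\beta\theta^2+\sigma U),\qquad
w=\frac12\sigma zU'-\frac{d}{dt}(\beta\theta).
\end{equation}
Now $2\delta W=\int_\Sigma\sqrt{-g}\,g^{\mu\nu}\delta g_{\mu\nu}$ and $2\delta V=\int_\Sigma\sqrt h\,h^{\mu\nu}\delta g_{\mu\nu}$. We therefore arrive at the field equation
\begin{equation}\label{FE}
R_{\mu\nu}-\frac12Rg_{\mu\nu}=T_{\mu\nu}-\varepsilon(t)\,g_{\mu\nu}+\frac{w(t)}N\,h_{\mu\nu}.
\end{equation}
For $U=0$ and $\sigma=1$ it is Einstein's equation.

The weight $\sigma$ multiplies neither the curvature nor the matter in \eqref{FE}. This has an immediate consequence for gravitational waves. The new stress is isotropic on the leaves, and a transverse traceless perturbation changes none of $V$, $W$, $N$ at first order. On a flat perfect-fluid background with scale factor $a$, a mode $\chi$ of wave number $k$ obeys $\ddot\chi+3(\dot a/a)\dot\chi+k^2\chi/a^2=0$, as in general relativity. The amplification and dispersion that accompany the acceleration in \cite{Lazo} are absent.

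Conservation of matter needs no additional hypothesis, since the matter equations imply $\nabla^\mu T_{\mu\nu}=0$. Differentiating $\varepsilon$ with the help of \eqref{ode} and $\dot\beta=\frac23\sigma U'$, we find
\begin{equation}\label{edot}
2\dot\varepsilon=2\dot\beta\theta^2+2\beta\theta\dot\theta-\sigma\theta zU'=-2\theta w .
\end{equation}
Moreover, $\nabla_\nu t=-n_\nu/N$ and $\nabla^\mu(h_{\mu\nu}/N)=Kn_\nu/N$. The divergence of \eqref{FE} thus reduces to $w(K-\theta)=0$. Whenever $w\ne0$, the leaves have constant mean curvature (CMC):
\begin{equation}\label{cmc}
K=\theta(t).
\end{equation}
On an interval where $w$ vanishes identically, the new terms in \eqref{FE} are insensitive to the slicing. We include \eqref{cmc} in the definition of a solution in that case too.

A preferred CMC slicing without a new local mode also occurs in the cuscuton and VCDM theories \cite{cusc}, and in the volume-dependent theories of \cite{CGS}. There the modification is a prescribed function of $K$, or of $K$ and $V$. Here it depends on the accumulated action.

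We next split \eqref{FE} into space and time, with zero shift. Set $\rho=T_{\mu\nu}n^\mu n^\nu$, $3p=T_{\mu\nu}h^{\mu\nu}$, and
\begin{equation}\label{defs}
\begin{gathered}
y=\frac23K^2-U(z),\qquad Y=\frac23K^2-2\varepsilon=\sigma y,\\
J=|A|^2+\frac12(\rho+3p),\qquad Q=\av{NJ}.
\end{gathered}
\end{equation}
The constraints and the trace-free (TF) evolution equations are
\begin{gather}
\bar R=|A|^2+2\rho-Y,\qquad D^jA_{ij}=T_{i\mu}n^\mu,\label{con}\\
\begin{split}
\partial_th_{ij}&=2N\big(A_{ij}+\tfrac13Kh_{ij}\big),\\
\partial_tA^i_j&=-NKA^i_j+\big[D^iD_jN-N\bar R^i_j+NT^i_j\big]^{\rm TF}.
\end{split}\label{evo}
\end{gather}
The remaining component is the Raychaudhuri equation, $-\Delta N+(J+\frac12Y)N=-\dot K-\frac32w$. Its average gives $-\dot K-\frac32w=Q+\frac12Y$, while \eqref{edot} gives $\dot Y=\frac43K(\dot K+\frac32w)$. It therefore implies
\begin{gather}
-\Delta N+\big(J+\tfrac12Y\big)N=Q+\tfrac12Y,\label{lapse}\\
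\dot Y=-\tfrac23KY-\tfrac43KQ,\label{Ydot}
\end{gather}
and is equivalent to this pair when $K\neq0$. By \eqref{ode} and \eqref{ew} we also have
\begin{align}
\dot K&=U'\big(K-\tfrac34z\big)-\tfrac12y-Q/\sigma,\label{Kdot}\\
\dot y&=\big(U'-\tfrac23K\big)y-\tfrac43KQ/\sigma.\label{ydot}
\end{align}
Equations \eqref{con}--\eqref{Ydot} hold equally for CMC slicings in general relativity with a cosmological constant $\Lambda$. The theories differ only in the relation that closes the system. In general relativity it is $\frac23K^2=Y+2\Lambda$, and here it is
\begin{equation}\label{close}
\tfrac23K^2=Y/\sigma+U(z).
\end{equation}

Turning to cosmology, consider first a flat isotropic dust universe with $H=K/3$. Then $Y=2\rho$ and $Q=Y/4$, so $K-\frac34z$ has derivative $(U'-K)(K-\frac34z)$. We may thus take $z=4H$, and \eqref{Kdot} becomes
\begin{equation}\label{FRW}
2\dot H+3H^2=\tfrac12U(4H).
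\end{equation}
For $U=\lambda z$ this is the isotropic dust equation of \cite{Lazo}, with $\lambda_0=-\lambda$. The solution $a\propto(e^{\lambda t}-1)^{2/3}$ starts from $S=0$ at the big bang and accelerates after $t=\lambda^{-1}\ln\frac32$. For $U=2\Lambda z^\alpha$, Eq.~\eqref{FRW} tends to the $\Lambda$CDM equation as $\alpha\to0$, although $U(0)=0$ for each $\alpha>0$.

We now drop all symmetry and make three assumptions.

(a) For $z>0$ the function $U$ is smooth and positive, and $0\le zU'\le\alpha U$ for some $\alpha<4/3$. This includes $U=\lambda z$ with $\lambda>0$, and every smooth increasing concave $U$ with $U(0)=0$.

(b) $\Sigma$ carries no metric of positive scalar curvature. Examples are the torus, closed hyperbolic manifolds, and their connected sums with any closed three-manifold \cite{SY}.

(c) The matter satisfies $\rho\ge0$ and $\rho+3p\ge0$.

By (a), $U/z^2$ decreases strictly from $\infty$ to $0$. Hence there is a unique $z_*$ with $U(z_*)=\frac38z_*^2$. We put
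\begin{equation}
K_*=\tfrac34z_*,\qquad\omega=\tfrac23K_*-U'(z_*),
\end{equation}
and note that $U(z_*)=\frac23K_*^2$ and $\omega\ge(\frac23-\frac\alpha2)K_*>0$. Take any smooth solution on $0\le t<t_+\le\infty$ with initial values $K_0>0$ and $z_0>0$. (By \eqref{ode}, an expanding universe that starts with $S=0$ has $z>0$ immediately afterwards.) Until result (I) below, positive constants $C,c$ depend only on $U$, $K_0$ and $z_0$.

We first show that the expansion never stops. By (b), each leaf has a point where $\bar R\le0$. Evaluating \eqref{con} there gives $Y\ge0$, and hence $y\ge0$. The equation for $z$ can be written in the two forms
\begin{equation}\label{zdot}
\begin{split}
\dot z&=\tfrac23\big(K-\tfrac34z\big)^2+U-\tfrac38z^2\\
&=K\big(\tfrac43K-z\big)-y .
\end{split}
\end{equation}
The first shows that $\dot z>0$ for $z<z_*$, so $z\ge z_-=\min(z_0,z_*)$. Since $y\ge0$ and $K$ is continuous,
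\begin{equation}\label{Kmin}
K\ge K_-=\sqrt{3U(z_-)/2}>0 .
\end{equation}

Next we show that $y$ decays. From $y\ge0$ and \eqref{ode} we have $\dot z\ge2U-Kz$, so that
\begin{equation}
U'\le\alpha\frac Uz\le\frac\alpha2\Big(K+\frac{\dot z}z\Big).
\end{equation}
Inserting this in \eqref{ydot}, where $Q\ge0$ by (c), and integrating, we obtain
\begin{equation}\label{mono}
y\le y_0\Big(\frac z{z_0}\Big)^{\alpha/2}\Big(\frac{V_0}V\Big)^{2/3-\alpha/2}.
\end{equation}
For $z\ge z_-$ it follows that $\frac23K^2=U+y\le Cz^\alpha$. The second form of \eqref{zdot} is then negative for large $z$. Thus $z$ stays in a fixed interval $[z_-,z_+]$, and $K\le C$. As $V\ge V_0e^{K_-t}$, Eq.~\eqref{mono} gives $y\le Ce^{-ct}$.

To find the limit and the rate, substitute $K=\sqrt{3(U+y)/2}$ in \eqref{zdot}:
\begin{equation}\label{f}
\dot z=f(z)+O(y),\quad f=\sqrt{\frac{3U}2}\Big(\sqrt{\frac{8U}3}-z\Big).
\end{equation}
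The function $f$ has the sign of $z_*-z$, and $f'(z_*)=U'(z_*)-K_*$. Therefore $f=-b(z)(z-z_*)$, with $b$ smooth and positive on $[z_-,z_+]$ and $b(z_*)=\omega+K_*/3$. By \eqref{f}, $z-z_*$ decays exponentially, and so does $K-K_*$.

The coefficients $U'-\frac23K$ and $b(z)$ now differ from $-\omega$ and $\omega+K_*/3$ by integrable terms. Hence \eqref{ydot} improves the bound on $y$ to $Ce^{-\omega t}$, and \eqref{f} then gives the same bound for $|z-z_*|$ and $|K-K_*|$.

It remains to control the deceleration parameter of the scale factor $a\propto V^{1/3}$, which is $q=-1-3\dot K/K^2$. Integrating \eqref{ydot} and using $y\ge0$, we get
\begin{equation}
\frac43K_-\int_t^{t_+}\frac Q\sigma\,dt'\le y(t)+C\int_t^{t_+}y\,dt'\le Ce^{-\omega t}.
\end{equation}
The other terms of \eqref{Kdot} are $O(e^{-\omega t})$. We have proved our main result.

(I) \emph{Under} (a)--(c), \emph{every smooth solution on $[0,t_+)$ with $K_0>0$ and $z_0>0$ satisfies \eqref{Kmin} and}
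\begin{equation}\label{main}
|K-K_*|+|z-z_*|+\int_t^{t_+}|1+q|\,dt'\le Ce^{-\omega t},
\end{equation}
\emph{where $C$ depends only on $U$, $K_0$ and $z_0$. In particular, all the non-accelerating phases after time $t$ together last at most $Ce^{-\omega t}$.}

The constant is independent of the topology, of the kind of matter and of the size of the inhomogeneities. By \eqref{cmc}, the bound on $K$ holds at every point of space. In the linear case the limiting Hubble rate is $2\lambda/3$ and $\omega=\lambda/3$. Shear and matter also decay in the mean, because \eqref{Ydot} gives
\begin{equation}
\int_0^{t_+}\Big(\frac V{V_0}\Big)^{2/3}\av{NJ}\,dt\le\frac{3Y_0}{4K_-}.
\end{equation}
The monotonicity of $YV^{2/3}$ contained in \eqref{Ydot} is that of the reduced Hamiltonian of Fischer and Moncrief \cite{FM}, extended to $\Lambda>0$ in \cite{FK}. What is new in \eqref{mono} is that this decay beats the growth of $1/\sigma$. Result (I) plays the role of Wald's theorem \cite{Wald}, with neither homogeneity nor a cosmological constant.

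The number $4/3$ in (a) cannot be increased. Take $U\propto z^\alpha$ with $4/3<\alpha<2$, for which $\omega<0$. An isotropic vacuum solution on a hyperbolic manifold has $Q=0$ and $y>0$. If $(K,z)\to(K_*,z_*)$, then $y\to0$ by \eqref{defs}, whereas \eqref{ydot} gives $\dot y/y\to-\omega>0$, a contradiction.

Nor can (b) be omitted. For isotropic dust on the three-sphere with $U=\lambda z$ and $\sigma_0=1$, the equations at $\lambda=0$ are Friedmann's, and $K$ becomes negative. By continuous dependence on $\lambda$, it also does so for small $\lambda>0$.

Result (I) does not assert that inhomogeneous solutions exist, or that $t_+=\infty$. We now address both points, keeping (a) and (b). The matter is a massless scalar field, $\mathcal L_m=-\frac12(\nabla\phi)^2$, which satisfies (c) and includes the vacuum. Initial data consist of a smooth solution of \eqref{con} with constant $Y$, and two numbers $z_0,\sigma_0>0$. The value $K_0>0$ is fixed by \eqref{close}. Apart from the two numbers, these are exactly the CMC data of general relativity.

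We begin with an estimate for \eqref{con}--\eqref{Ydot} that holds for any function $K(t)>0$. It uses the momentum constraint in the manner of \cite{RS}. With $\dot a/a=H=K/3$, write
\begin{equation}
\begin{gathered}
h=a^2\gamma,\quad A_{ij}=aB_{ij},\quad n^\mu\nabla_\mu\phi=P/a,\\
N=1+u,\quad j=|B|^2+P^2,\quad\kappa=\tfrac12a^2Y\ge0 .
\end{gathered}
\end{equation}
Contractions now use $\gamma$. Fix a smooth metric $\hat\gamma$, with connection $\partial$ and Sobolev norms $\|\cdot\|_m$. The equations become
\begin{gather}
\begin{split}
\partial_t\gamma&=2Hu\gamma+2NB/a,\qquad\partial_t\phi=NP/a,\\
\partial_tB_{ik}&=-H(2+u)B_{ik}+F_{ik}/a\\
&\quad+(N/a)\big(\tfrac12\gamma^{lm}\partial_l\partial_m\gamma_{ik}-\partial_{(i}\Gamma_{k)}\big),\\
\partial_tP&=-H(2+3u)P+{\rm div}_\gamma(N\,d\phi)/a,
\end{split}\label{res}\\
{\rm div}_\gamma B=P\,d\phi,\qquad R(\gamma)=j+|d\phi|^2-2\kappa,\label{rcon}\\
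-\Delta_\gamma u+(j+\kappa)u=\av{Nj}-j,\qquad\av u=0.\label{ru}
\end{gather}
Here $\Gamma_k=\gamma^{lm}(\partial_l\gamma_{mk}-\frac12\partial_k\gamma_{lm})$. The trace of the Ricci tensor has been eliminated by \eqref{rcon}. Thus $F$ is a smooth function of position and of $\gamma,\partial\gamma,B,P,\partial\phi,\kappa,u,\partial u,\partial^2u$. Using the volume element of $\hat\gamma$, define
\begin{equation}
\begin{split}
X_m&=\sum_{r\le m}\int\big(|\partial^rB|^2+|\partial^rP|^2\big),\\
E_m&=X_m+\|\gamma-\hat\gamma\|_0^2\\
&\quad+\sum_{r\le m}\int\big(\tfrac14|\partial^{r+1}\gamma|^2+|\partial^{r+1}\phi|^2\big).
\end{split}
\end{equation}
Suppose that $E_3$ is bounded and that $\gamma$ is uniformly equivalent to $\hat\gamma$. Constants may now depend on these bounds and on $\hat\gamma$. By Sobolev's inequality $\gamma$ is bounded in $C^2$, so \eqref{rcon} bounds $\kappa$.

Multiplying \eqref{ru} by $u$ and using $\av u=0$ gives $\av{|du|^2}\le\av{j|u|}$. Poincar\'e's inequality yields $\|u\|_1\le C\|j\|_0$. Elliptic regularity and the standard Moser product and commutator inequalities then give
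\begin{equation}\label{ell}
\|u\|_5\le CX_3,\qquad\|u\|_{m+2}\le C_m\big(1+\sqrt{E_m}\big)
\end{equation}
for $m\ge3$.

Now differentiate $E_m$ using \eqref{res}. Three groups of terms contain one derivative too many. The first is
\begin{equation*}
\frac Na\gamma^{lk}\big(\partial^rB\cdot\partial_l\partial_k\partial^r\gamma+\partial_l\partial^rB\cdot\partial_k\partial^r\gamma\big),
\end{equation*}
which is a divergence up to controlled terms. The second is its analogue for $(P,\phi)$. The third is $-2(N/a)\,\partial^rB^{ik}\cdot\partial_i\partial^r\Gamma_k$. An integration by parts turns it into a product of $\partial^r\Gamma$ and $\partial^r{\rm div}_\gamma B$, again up to controlled terms, and \eqref{rcon} controls the last factor.

Among the terms proportional to $H$, the only one not containing $u$ is $-4HX_m$. For $m=3$ the others are at most $CH\|u\|_4\sqrt{E_3}$. With \eqref{ell} we conclude that
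\begin{equation}\label{en}
\begin{split}
\dot E_3&\le C/a-\big(4-C\sqrt{E_3}\big)HX_3,\\
\dot E_m&\le C_m(H+1/a)(1+E_m).
\end{split}
\end{equation}

We construct solutions by joining short pieces of Einstein space-times, so that the constraints hold exactly throughout. We use the classical theorem that smooth data satisfying the Einstein--scalar constraints, with any constant $\Lambda$, have a smooth development \cite{Cauchy}. Our data satisfy those constraints for any constant mean curvature $\tilde K$, provided $2\Lambda=\frac23\tilde K^2-Y$.

This development has a CMC foliation near the initial leaf. To see this, assign to a graph $v$ over the leaf and a number $k$ the pair (mean curvature of the graph minus $k$, $\av v$). The linearization of this map is
\begin{equation*}
(v,k)\mapsto\big(\Delta v-(J+\tfrac12Y)v-k,\ \av v\big).
\end{equation*}
It has index zero. Multiplication by $v$ shows that it is injective, because $J+\frac12Y\ge0$. The inverse function theorem gives a family of CMC graphs parametrized by $\av v$. Its initial velocity solves \eqref{lapse} with average one, and is positive by the maximum principle. The graphs therefore foliate a neighbourhood of the leaf.

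Fix $0<\tau<K_-/2$ and start with $\tilde K=K_0$. Follow this Einstein foliation with $\av N=1$. It solves \eqref{con}--\eqref{Ydot} with its own mean curvature $\tilde K(t)$ in place of $K$. Alongside it, evolve $z$ and $\sigma$ by \eqref{ode}, with $\theta=K$ defined by \eqref{close}. Whenever $|\tilde K-K|$ reaches $\tau$, reset $\tilde K$ to $K$ by changing $\Lambda$, leaving $h$, $A$, $Y$ and the matter data unchanged.

The proof of \eqref{Kmin} applies to this approximate solution. Hence $\tilde K\ge K_-/2$ and $\int dt/a\le6/(K_-a_0)$. The proof of \eqref{mono} gives $y\le y_0(z/z_0)^{\alpha/2}e^{2\tau t/3}$. As before, $z$, $K$ and $1/\sigma$ are then bounded on bounded time intervals, uniformly in $\tau$.

Choose $E_*$ so small that $E_3\le E_*$ implies $C\sqrt{E_3}\le4$, $|u|\le\frac12$ and $\frac12\hat\gamma\le\gamma\le2\hat\gamma$. If
\begin{equation}\label{small}
E_3(0)+\frac{6C}{K_-a_0}<E_*,
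\end{equation}
then \eqref{en} and continuity keep $E_3<E_*$ at all times. For arbitrary data we take $\hat\gamma=\gamma(0)$ instead. Then \eqref{res} and \eqref{en} preserve the assumed bounds on a short interval independent of $\tau$.

In either case, \eqref{en} bounds every $E_m$ on compact subintervals of the time range in question. The derivatives of $K$ and $\tilde K$ are bounded there, the latter being $-Q-\frac12Y$, so resets cannot accumulate. At any finite endpoint the fields have smooth limits satisfying the constraints, and the construction can be resumed from them. The approximate solutions thus cover the whole range.

Their time derivatives are bounded in every Sobolev norm by \eqref{res}. By the Arzel\`a--Ascoli theorem, a subsequence converges as $\tau\to0$, locally uniformly in $t$ and with all spatial derivatives. The lapses converge by \eqref{ru}, and $\tilde K-K\to0$. Passing to the limit in the time-integrated equations gives a solution of \eqref{ode}, \eqref{con}--\eqref{Ydot} and \eqref{close}, which these equations show to be smooth. Since $K>0$, it solves \eqref{FE}.

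For uniqueness, apply the same integrations by parts, with $r=0$, to the difference of two smooth solutions. Add to its energy the squared differences of $a$, $z$, $\sigma$ and $Y$. By \eqref{ru} the sum controls the difference of the lapses in $\|\cdot\|_2$. It therefore obeys a linear Gronwall inequality, and vanishes if it vanishes initially.

Under \eqref{small}, the bound on $E_3$ gives $|A|^2+\rho+|\bar R_{ij}|\le C/a^2$ pointwise, with norms taken in $h$. By (I), the logarithmic derivative of $1/(\sigma a^2)$ is $U'-\frac23K=-\omega+O(e^{-\omega t})$. Thus $Q/\sigma=O(e^{-\omega t})$, and \eqref{Kdot} gives $1+q=O(e^{-\omega t})$.

Finally, along a future causal geodesic with tangent $\ell^\mu$, the energy $e=-n_\mu\ell^\mu$ satisfies $d\ln e/dt\le N|A|+|DN|\le C/a$. Hence $e$ is bounded, and the affine length $\int N\,dt/e$ diverges. We have proved our second result.

(II) \emph{Assume} (a) \emph{and} (b), \emph{in vacuum or with a massless scalar field. All initial data have a unique smooth solution for a short time. Moreover, for each smooth $\hat\gamma$ and each $z_0>0$ there is $\eta>0$ such that, if initially}
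\begin{equation*}
\|\gamma-\hat\gamma\|_4+\|B\|_3+\|P\|_3+\|d\phi\|_3+1/a_0<\eta,
\end{equation*}
\emph{then $t_+=\infty$ and the solution is future causally geodesically complete. Its shear, density and spatial curvature tend to zero uniformly, and $K\to K_*$ and $q\to-1$ exponentially.}

Such data exist in every conformal class on $\Sigma$. One takes for $\gamma=\hat\gamma$ a representative of constant scalar curvature \cite{Yamabe}, with $B=P=\phi=0$ and $a_0$ large. The spatial geometry therefore need not be near a homogeneous one after rescaling. For related global results in general relativity with $\Lambda>0$, see \cite{global}.

Lastly, we comment on the solar system. The weight $\sigma$ enters the local equations \eqref{con}--\eqref{lapse} only through the two numbers $K$ and $Y$. At each instant these are Einstein's equations with the fixed constant $G$ and with $\Lambda=\varepsilon(t)$. A running coupling $G/\sigma$ appears only in the global relation \eqref{close}, so the drift of the local $G$ that conflicts with lunar ranging is absent. For the solution \eqref{FRW} with $\sigma$ of order one, $\varepsilon$ and $w$ are of order $H^2$. As an order-of-magnitude estimate, their relative effect on an orbit of angular frequency $\Omega$ is $(H/\Omega)^2$, about $10^{-23}$ for Mercury.

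To conclude, an action-dependent Lagrangian can produce the accelerating dust universe of \cite{Lazo} with no background vector, no varying local $G$ and no extra local field. The acceleration survives inhomogeneities of any size for as long as the solution exists, and holds for nonlinear action dependence below the critical exponent $4/3$. The price is a dynamically selected slicing by compact leaves and a dependence on averages over them. As in \cite{Lazo}, the scale of the acceleration is a parameter of the theory. We have not proved global existence for arbitrary data, nor existence for inhomogeneous fluids. These questions, and a fit of $U$ to cosmological observations, remain open.

\end{document}
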